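\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{An elementary proof of near-minimax contraction\\
for sieve-free ReLU priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
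We give a short, self-contained proof of the theorem of Nguyen,
Westerhout and Arbel that one fixed prior on shallow ReLU networks yields
fractional-posterior contraction at rate $(\log n/n)^{2\beta/(2\beta+d)}$
over $\beta$-H\"older balls. The priors, design laws, logarithmic factor
and exponential tails are those of the original statement. The original
proof imports a sharp uniform approximation theorem, which rests on
spherical harmonics and geometric discrepancy. We need only approximation
in the empirical norm of the covariates, and obtain it from Plancherel's
identity and one variance calculation.
\end{abstract}

\section{Introduction}

A basic question about Bayesian neural networks is whether a prior can be
chosen once, before the sample size is known, and still estimate a
regression function at nearly the optimal rate. \citet{nguyen2026} answer
it affirmatively for fractional posteriors and one-hidden-layer ReLU
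networks of random width. Their proof places prior mass near a network of
width $k$ that lies within $Ck^{-\beta/d}$ of the target in supremum norm
and has controlled coefficients. Most of the difficulty lies in the
existence of this network, which is quoted from \citet{yangzhou2025}.
The approximation rate has to be sharp, since an extra logarithm in it
would reappear in the contraction rate.

Our aim is to prove the same theorem without uniform approximation. Two
observations make this possible. First, the likelihood sees a function
only at the observed covariates. After conditioning on them, we need
prior mass only in a ball for the empirical $\Lcal^2$ norm, and the
network that supplies this mass may change with the covariates.

Second, sharp approximation in $\Lcal^2(\nu)$, with a constant independent
of the probability measure $\nu$, is elementary. Write a smoothed target
as an integral of ReLU units against a square-integrable weight $h$.
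Interpolate each unit between neighbouring units whose parameters lie on
a grid of mesh $1/m$. At a given input, the interpolation error is
$O(1/m)$, and it vanishes for all but a fraction $O(1/m)$ of the units.
Its mean square is thus $O(m^{-3})$. Sampling $m^d$ of these errors, with
a density adapted to $h^2$, gives an unbiased random network whose
variance is $O(\norm h_2^2m^{-d-3})$ at \emph{every} input. This bound can
be integrated against any measure.

We prove both theorems of \citet{nguyen2026} in full: R\'enyi contraction
for arbitrary designs, $\Lcal^2$ contraction after clipping, and the upper
and lower risk bounds. No result on network approximation or posterior
contraction is assumed. The references below record the origin of ideas,
and none is needed to check the proofs.

\subsection{Uniform approximation}

The bound of \citet{yangzhou2025} has two parts. Spherical harmonic
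analysis, in the manner of \citet{bach2017}, approximates the target by an
integral of units. A theorem of \citet{siegel2023} then discretizes that
integral in supremum norm, refining the discrepancy argument of
\citet{matousek1996} and using the packing lemma of \citet{haussler1995}.
\citet{mao2024} simplify the first part by means of the Radon transform,
but keep the second. Our Lemma~\ref{lem:ridge} is a version of their
Fourier calculation; representations with square-integrable weights are
developed by \citet{liu2025} and \citet{hetian2026}. The second part is
the one that we eliminate.

\subsection{Interpolation and sampling}

Sharp rates in Lebesgue $\Lcal^2$ norm go back to \citet{petrushev1998}.
\citet{siegelxu2024} obtain such rates by combining interpolation in the
hidden parameters with Maurey's sampling argument \citep{pisier1981}.
The construction closest to ours is that of \citet{hetian2026}, who
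combine deterministic interpolation nodes with uniformly sampled units
and bound the error in Lebesgue $\Lcal^p$ norms, $1<p<\infty$. We take the
interpolate-then-sample scheme from these works. Lebesgue norms, however,
control neither singular design laws nor empirical measures. What we add
in Lemma~\ref{lem:sampling} is the choice of sampling density that makes
the variance bound hold pointwise. That density is a defensive mixture,
a standard device in importance sampling \citep{hesterberg1995}.

\subsection{Fractional posteriors and clipping}

That prior mass alone governs fractional posteriors is known from
\citet{walkerhjort2001} and \citet{bhattacharya2019}. Our form of this
principle combines three familiar devices: empirical-norm neighbourhoods
\citep{ghosal2007}, negative moments of the likelihood ratio
\citep{shen2001}, and square roots of posterior numerators
\citep{walker2004}. The clipping rule and the route from R\'enyi
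divergence to prediction risk are those of \citet{nguyen2026}, with
shortened estimates. The lower bound is classical \citep{stone1982}, and
we include a proof by the method of \citet{assouad1983}.

\section{Regression model and notation}\label{sec:setting}

Let $\Xcal=[0,1]^d$ with $d\geq1$. The data
$\Dcal_n=((X_i,Y_i))_{i=1}^n$ satisfy
\[
Y_i=f_0(X_i)+\xi_i,\qquad X_i\sim P_X,\qquad \xi_i\sim\mathrm N(0,1),
\]
with all $X_i$ and $\xi_i$ mutually independent. We write $\E_{f_0}$ and
$\PP_{f_0}$ for the corresponding expectation and probability, and
$P_n=n^{-1}\sum_i\delta_{X_i}$. For a Borel probability measure $\nu$,
the $\Lcal^2(\nu)$ norm is denoted by $\norm\cdot_\nu$. Given
$0<\beta\leq1$ and $M>0$, the ball $\Hcal_d^\beta(M)$ consists of the
functions on $\Xcal$ with
\[
|f(x)|\leq M,\qquad |f(x)-f(y)|\leq M\norm{x-y}_\infty^\beta
\qquad(x,y\in\Xcal).
\]
Fix $0<\eta<1$. A prior $\Pi$ on the space $\Ccal(\Xcal)$ of continuous
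functions has fractional posterior
\[
\Pi_n^\eta(\dd f\mid\Dcal_n)\propto
\exp\Bigl\{-\frac\eta2\sum_{i=1}^n(Y_i-f(X_i))^2\Bigr\}\Pi(\dd f),
\]
and the R\'enyi divergence of order $\eta$ is
\[
D_\eta(f,f_0)=-\frac1{1-\eta}\log\int
e^{-\eta(1-\eta)(f-f_0)^2/2}\,\dd P_X.
\]

Put $\rho(t)=\max\{t,0\}$. The unit with hidden parameter
$v=(u,b)\in\R^d\times\R$ is $\phi_v(x)=\rho(u^\top x+b)$. A vector
$\theta=((a_j,v_j))_{j=1}^k\in\R^{(d+2)k}$ defines the network
$f_\theta=\sum_{j=1}^ka_j\phi_{v_j}$ of width $k$. Two exponents recur:
\[
s=\frac{d+3}2,\qquad \omega=\frac sd.
\]
Constants, including those implicit in $\lesssim$, $\gtrsim$, $\asymp$
and in the phrase ``for large $n$'', may depend on $d,\beta,M,\eta$, the
prior, and any density bounds that are assumed. They do not otherwise
depend on $f_0$, $P_X$ or $\nu$.

\section{Why empirical neighbourhoods suffice}\label{sec:mass}

The two results of this section correspond to the two observations in
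the introduction. Neither involves a specific prior.

\paragraph{What contraction requires.}
Prior mass in empirical balls is enough for an exponential tail in the
population divergence.

\begin{lemma}[Contraction from empirical prior mass]\label{lem:frac}
Let $\Pi$ be a prior on $\Ccal(\Xcal)$, let $f_0\in\Ccal(\Xcal)$, and let
$\varepsilon,\Lambda>0$. If
$\Pi\{f:\norm{f-f_0}_{P_n}\leq\varepsilon\}\geq e^{-\Lambda}$
for every value of $(X_1,\ldots,X_n)$, then for every $t>0$,
\[
\E_{f_0}\Pi_n^\eta\bigl(D_\eta(f,f_0)>t\mid\Dcal_n\bigr)
\leq\exp\Bigl\{\frac{\Lambda+n\varepsilon^2-(1-\eta)nt}2\Bigr\}.
\]
\end{lemma}

See Appendix~\ref{app:posterior} for the proof.

\paragraph{What networks provide.}
The hypothesis must hold for every configuration of covariates. We
therefore approximate under an arbitrary measure, allowing the network,
but not the constants, to depend on it.

\begin{proposition}[Approximation under an arbitrary measure]
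\label{prop:approx}
There is an integer $\kappa=\kappa(d)\geq1$ with the following property.
For every $f_0\in\Hcal_d^\beta(M)$, every integer $m\geq1$ and every Borel
probability measure $\nu$ on $\Xcal$, some
$\theta^*=((a_j^*,v_j^*))_j$ of width $\kappa m^d$ satisfies
\[
\norm{f_{\theta^*}-f_0}_\nu\lesssim m^{-\beta},\qquad
\max_j\norm{v_j^*}_\infty\leq1,\qquad
\sum_j|a_j^*|\lesssim m^{s-\beta}.
\]
\end{proposition}

Appendix~\ref{app:approx} proves this from first principles.

\section{Conditions on the prior}\label{sec:prior}

From now on, $\Pi$ is the law of $f_\theta$ when a width $k$ is drawn with
probability $\pi_{\mathsf K}(k)$ and $\theta$ is then drawn from a law
$\Pi_k^\theta$ on $\R^{(d+2)k}$. We use exactly the conditions of
\citet{nguyen2026}. A vector $\theta^*$ of width $k$ is \emph{admissible}
if $\max_j\norm{v_j^*}_\infty\leq1$ and $\sum_j|a_j^*|\leq k^\omega/2$.
We assume that there are $C_\pi,C_w>0$ for which
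\begin{align}
-\log\pi_{\mathsf K}(k)&\leq C_\pi k\log(ek),\label{eq:width}\\
-\log\Pi_k^\theta\{\theta:\norm{\theta-\theta^*}_\infty\leq\delta\}
&\leq C_wk\log(ek/\delta)\label{eq:weight}
\end{align}
whenever $k\geq1$, $\theta^*$ is admissible at width $k$, and
$0<\delta\leq1/2$. That paper gives uniform, Gaussian and Student $t$
examples.

\begin{proposition}[Prior mass under an arbitrary measure]
\label{prop:mass}
Assume \eqref{eq:width} and \eqref{eq:weight}. There are $C_0,m_0>0$ such
that, for every integer $m\geq m_0$, every $f_0\in\Hcal_d^\beta(M)$ and
every Borel probability measure $\nu$ on $\Xcal$,
\[
\Pi\{f:\norm{f-f_0}_\nu\leq C_0m^{-\beta}\}\geq\exp(-C_0m^d\log m).
\]
\end{proposition}

This follows by perturbing the network of
Proposition~\ref{prop:approx}; see Appendix~\ref{app:mass}.

\section{Contraction and risk bounds}\label{sec:results}

For $n\geq3$, set
\[
\varepsilon_n=(\log n/n)^{\beta/(2\beta+d)}.
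\]
The cutoff of \citet{nguyen2026} is defined as follows. Split $\Xcal$ into
$J_n=\lceil\log n\rceil^d$ disjoint equal cubes $\Qcal_j$. Let
$\overline Y_j$ be the average of the $Y_i$ with $X_i\in\Qcal_j$, or zero
if there are none, and put
\[
\widetilde B_n=2+\max_j|\overline Y_j|.
\]
This is a function of $n$, $d$ and the data alone. With
$C_b(t)=\max\{-b,\min\{t,b\}\}$, the clipped posterior mean is
\[
\widetilde f_n(x)=\int C_{\widetilde B_n}(f(x))\,
\Pi_n^\eta(\dd f\mid\Dcal_n).
\]

\begin{theorem}[Risk of the clipped posterior mean]\label{thm:risk}
Assume \eqref{eq:width} and \eqref{eq:weight}, and let $0<\beta\leq1$,
$M>0$ and $0<\eta<1$. If $P_X$ has a Lebesgue density with
$p_X\geq c_X>0$ almost everywhere, then for large $n$,
\[
\sup_{f_0\in\Hcal_d^\beta(M)}\E_{f_0}
\norm{\widetilde f_n-f_0}_{P_X}^2\lesssim\varepsilon_n^2.
\]
If also $p_X\leq C_X<\infty$ almost everywhere, then, with the infimum
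taken over measurable estimators,
\[
\inf_{f_n}\sup_{f_0\in\Hcal_d^\beta(M)}\E_{f_0}
\norm{f_n-f_0}_{P_X}^2\gtrsim n^{-2\beta/(2\beta+d)}.
\]
\end{theorem}

The upper bound is a consequence of the main theorem.

\begin{theorem}[Contraction of the fractional posterior]\label{thm:main}
Assume \eqref{eq:width} and \eqref{eq:weight}, and let $0<\beta\leq1$,
$M>0$ and $0<\eta<1$.

\textup{(i)} There is $C>0$ such that, for large $n$ and every design law
$P_X$,
\[
\sup_{f_0\in\Hcal_d^\beta(M)}\E_{f_0}\Pi_n^\eta
\bigl(D_\eta(f,f_0)>C\varepsilon_n^2\mid\Dcal_n\bigr)
\leq e^{-n\varepsilon_n^2}.
\]

\textup{(ii)} If $P_X$ has a Lebesgue density with $p_X\geq c_X>0$ almost
everywhere, there is $C'\geq2$ such that, for large $n$,
\[
\sup_{f_0\in\Hcal_d^\beta(M)}\E_{f_0}\Pi_n^\eta
\bigl(\norm{C_{\widetilde B_n}\circ f-f_0}_{P_X}^2>C'\varepsilon_n^2
\mid\Dcal_n\bigr)\leq2e^{-n\varepsilon_n^2}.
\]
\end{theorem}

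\begin{remark}[Relation to the original statements]
These are Theorems~1 and~2 of \citet{nguyen2026}. The constants called
$A$, $c$ and $c'$ there, whose existence is asserted, all equal one here.
\end{remark}

Appendix~\ref{app:posterior} proves Theorem~\ref{thm:main}, and
Appendix~\ref{app:risk} proves Theorem~\ref{thm:risk}.

\section{Discussion}

\subsection{The order of quantifiers}

Uniform approximation asks for one network that is accurate under every
probability measure. The posterior needs only that, for every probability
measure, some network is accurate. The first statement requires
simultaneous control at all inputs without a logarithmic loss, which is
where discrepancy theory enters. The second follows by averaging. In
return for this saving, we do not recover the supremum-norm prior-mass
bound that \citet{nguyen2026} establish as an intermediate step.

\subsection{The sampling density}

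Let $\Delta_v(x)$ be the interpolation error of the unit $\phi_v$ at $x$.
If $v$ is sampled from the uniform law $\mu$, one draw has second moment
$\int h(v)^2\Delta_v(x)^2\mu(\dd v)$. The weight $h$ might be concentrated
on units whose kinks pass near $x$, so the resulting pointwise bound is
only $O(\norm h_\mu^2m^{-2})$. A sampling density bounded below by a
multiple of $h^2/\norm h_\mu^2$ cancels $h^2$ from the integral. The
thinness of the set of such units then supplies the missing factor $1/m$,
without any averaging over $x$.

\appendix

\section{Construction of the approximating networks}\label{app:approx}

Let $S$ be the Euclidean sphere of radius $1/(2\sqrt d)$ about the origin
of $\R^d$, with uniform probability measure $\sigma$; for $d=1$ it
consists of two points. The radius ensures that $|u^\top x|\leq1/2$ for
$u\in S$ and $x\in\Xcal$. Let $\mu$ be the product of $\sigma$ and the
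uniform law on $[-1,1]$, a probability measure on $\Vcal=S\times[-1,1]$.
For $h\in\Lcal^2(\mu)$, write
\[
g_h(x)=\int_\Vcal\phi_v(x)h(v)\,\mu(\dd v),\qquad x\in\Xcal.
\]

\begin{lemma}[Approximation by an integral of units]\label{lem:ridge}
For every $f_0\in\Hcal_d^\beta(M)$ and $m\geq1$, there is
$h\in\Lcal^2(\mu)$ with $\norm{g_h-f_0}_\infty\lesssim m^{-\beta}$ and
$\norm h_\mu\lesssim m^{s-\beta}$.
\end{lemma}

\begin{proof}
We first smooth the target. Let $p(x)$ be the coordinatewise projection of
$x\in\R^d$ onto $\Xcal$, and set
$f(x)=f_0(p(x))\,\rho(1-\norm{x-p(x)}_\infty)$. This extension is bounded
by $M$, vanishes outside $[-1,2]^d$, and is $\beta$-H\"older with constant
$2M$. Put $g(x)=\E f(x-\Gamma/m)$, with $\Gamma$ standard normal in
$\R^d$. For each $y$, the function $f-f(\cdot-y)$ is bounded by
$2M\norm y_\infty^\beta$ and vanishes outside a set of volume at most
$2\cdot3^d$. Averaging over $y=\Gamma/m$ gives
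\[
\norm{f-g}_\infty+\norm{f-g}_{\Lcal^2(\R^d)}\lesssim m^{-\beta}.
\]
The function $g$ is Schwartz, with Fourier transform
$\widehat g(\zeta)=e^{-|\zeta|^2/(2m^2)}\widehat f(\zeta)$, where
$|\zeta|$ is the Euclidean norm. Since $s\geq2$, we have
$r^s\lesssim e^{r^2/2}-1$ for all $r\geq0$. Taking $r=|\zeta|/m$ yields
$|\zeta|^s|\widehat g|\lesssim m^s|\widehat f-\widehat g|$. By
Plancherel's identity,
\begin{equation}\label{eq:sobolev}
\int(1+|\zeta|^{2s})|\widehat g(\zeta)|^2\,\dd\zeta
\lesssim\norm f_{\Lcal^2(\R^d)}^2+m^{2s}\norm{f-g}_{\Lcal^2(\R^d)}^2
\lesssim m^{2s-2\beta}.
\end{equation}

Next we represent $g$. Fourier inversion in polar coordinates reads
\[
g(x)=\int_SG_u(u^\top x)\,\sigma(\dd u),\qquad
G_u(t)=c_d\int_0^\infty\widehat g(ru)\,r^{d-1}e^{\mathrm irt}\,\dd r,
\]
with $c_d$ depending only on $d$. Fix a smooth function $\chi$, supported
in $(-1,1)$ and equal to one on $[-1/2,1/2]$. Taylor's formula for
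$\chi G_u$ about $-1$ gives
\[
G_u(t)=\int_{-1}^1\rho(t+b)\,(\chi G_u)''(-b)\,\dd b,\qquad|t|\leq1/2.
\]
As $g$ is real, $g=g_h$ on $\Xcal$ for
$h(u,b)=2\operatorname{Re}(\chi G_u)''(-b)$. The product rule and
Plancherel's identity for $G_u$, $G_u'$ and $G_u''$ give
\[
\norm h_\mu^2
\lesssim\int_S\int_0^\infty(1+r^4)\,r^{2d-2}|\widehat g(ru)|^2
\,\dd r\,\sigma(\dd u)
\lesssim\int\bigl(|\zeta|^{d-1}+|\zeta|^{d+3}\bigr)
|\widehat g(\zeta)|^2\,\dd\zeta.
\]
Since $d+3=2s$, the bound on $h$ follows from \eqref{eq:sobolev}.
\end{proof}

\begin{lemma}[A pointwise variance bound]\label{lem:sampling}
There is an integer $\kappa=\kappa(d)\geq1$ with the following property.
Let $h\in\Lcal^2(\mu)$, put $H=\norm h_\mu$, and let $m\geq1$ be an
integer. There is a random network $F$ of width $\kappa m^d$, with hidden
parameters in $[-1,1]^{d+1}$ and absolute output coefficients summing to
at most $3H$, such that
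\[
\E\{F(x)-g_h(x)\}^2\leq2(d+1)^3H^2m^{-2s}\qquad\text{for every }x\in\Xcal.
\]
\end{lemma}

\begin{proof}
Let $W$ be the set of points of $m^{-1}\mathbb Z^{d+1}$ at maximum-norm
distance less than $1/m$ from $\Vcal$. Then $W\subset[-1,1]^{d+1}$ and
$|W|\lesssim m^d$. Indeed, the last coordinate takes $2m+1$ values. The
first $d$ coordinates take $O(m^{d-1})$ values, because they are the
centres of disjoint cubes of volume $m^{-d}$ inside a neighbourhood of
$S$ of volume $O(1/m)$.

For $v\in\Vcal$, the multilinear interpolation weights
$\lambda_w(v)=\prod_{l=1}^{d+1}\rho(1-m|v_l-w_l|)$ are nonnegative and
satisfy $\sum_{w\in W}\lambda_w(v)=1$ and $\sum_{w\in W}\lambda_w(v)w=v$.
Define
\[
I_v=\sum_{w\in W}\lambda_w(v)\phi_w,\qquad \Delta_v=\phi_v-I_v.
\]
Fix $x\in\Xcal$, and put $z=(x,1)$ and $\tau=(d+1)/m$. Whenever
$\lambda_w(v)>0$, we have $|w^\top z-v^\top z|\leq\tau$. Hence
$|\Delta_v(x)|\leq\tau$. If $|v^\top z|>\tau$, these numbers $w^\top z$
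all have the sign of $v^\top z$; as $\rho$ is linear on each half-line,
$\Delta_v(x)=0$. For each $u$, the biases with $|u^\top x+b|\leq\tau$ have
probability at most $\tau$ under the uniform law on $[-1,1]$. Therefore
\begin{equation}\label{eq:slab}
\int_\Vcal\Delta_v(x)^2\,\mu(\dd v)\leq\tau^3.
\end{equation}

We may assume $H>0$. The function $q=(1+h^2/H^2)/2$ is a probability
density with respect to $\mu$, and
\[
|h|/q\leq H,\qquad h^2/q\leq2H^2.
\]
Draw $V_1,\ldots,V_N$ independently from $q\,\dd\mu$, with $N=m^d$, and set
\[
F=\int_\Vcal I_v\,h(v)\,\mu(\dd v)
+\frac1N\sum_{i=1}^N\frac{h(V_i)}{q(V_i)}\,\Delta_{V_i}.
\]
This is a network with hidden parameters in $W\cup\{V_1,\ldots,V_N\}$,
which we pad with zero units to width $\kappa m^d$. The first term
contributes at most $\int|h|\,\dd\mu\leq H$ to the sum of absolute output
coefficients, and the second at most $2H$. Finally, $\E F(x)=g_h(x)$, and
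by \eqref{eq:slab},
\[
\operatorname{Var}F(x)
\leq\frac1N\int_\Vcal\frac{h(v)^2}{q(v)}\Delta_v(x)^2\,\mu(\dd v)
\leq\frac{2H^2\tau^3}N=2(d+1)^3H^2m^{-2s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Apply Lemma~\ref{lem:sampling} to the function $h$ of
Lemma~\ref{lem:ridge}, for which $H\lesssim m^{s-\beta}$. Integration
against $\nu$ gives $\E\norm{F-g_h}_\nu^2\lesssim m^{-2\beta}$, so some
realization $f_{\theta^*}$ of $F$ has
$\norm{f_{\theta^*}-g_h}_\nu\lesssim m^{-\beta}$. It obeys the required
parameter bounds, and $\norm{g_h-f_0}_\infty\lesssim m^{-\beta}$ completes
the proof.
\end{proof}

\section{Prior mass near the approximating networks}\label{app:mass}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
Take $\theta^*$ from Proposition~\ref{prop:approx}, with $k=\kappa m^d$.
Since $k^\omega\geq m^s$ and $\sum_j|a_j^*|\lesssim m^{s-\beta}$, this
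vector is admissible once $m\geq m_0$, for some $m_0\geq2$ independent of
$f_0$ and $\nu$. Put $\delta=k^{-\omega-1}\leq1/2$. If
$\norm{\theta-\theta^*}_\infty\leq\delta$, then
$\norm{\phi_{v_j}}_\infty\leq2(d+1)$ and
$\norm{\phi_{v_j}-\phi_{v_j^*}}_\infty\leq(d+1)\delta$. Thus
\[
\norm{f_\theta-f_{\theta^*}}_\infty
\leq(d+1)\delta\Bigl(2k+\sum_j|a_j^*|\Bigr)
\leq(d+1)(2k^{-\omega}+k^{-1})\leq\frac{3(d+1)}m,
\]
and $\norm{f_\theta-f_0}_\nu\lesssim m^{-\beta}$. By \eqref{eq:width} and
\eqref{eq:weight}, the event that the width is $k$ and $\theta$ lies in
this box has negative log-probability at most
$C_\pi k\log(ek)+C_wk\log(ek^{\omega+2})\lesssim m^d\log m$.
\end{proof}

\section{Posterior tails and clipping}\label{app:posterior}

The likelihood ratio of $f$ to $f_0$ is
$R_n(f)=\exp\{\sum_i\xi_i(f-f_0)(X_i)-n\norm{f-f_0}_{P_n}^2/2\}$.
The normal moment generating function gives, for every real $\alpha$,
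\begin{equation}\label{eq:moment}
\E_{f_0}\{R_n(f)^\alpha\mid X_1,\ldots,X_n\}
=\exp\Bigl\{\frac{\alpha(\alpha-1)}2\,n\norm{f-f_0}_{P_n}^2\Bigr\}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
The posterior probability is $T/Z$, where
\[
T=\int_{\{f:D_\eta(f,f_0)>t\}}R_n^\eta\,\dd\Pi,\qquad
Z=\int R_n^\eta\,\dd\Pi.
\]
Take $\alpha=\eta$ in \eqref{eq:moment} and average over the independent
covariates. This gives $\E_{f_0}R_n(f)^\eta=e^{-(1-\eta)nD_\eta(f,f_0)}$,
so $\E_{f_0}T\leq e^{-(1-\eta)nt}$.

The ball $\mathcal B=\{f:\norm{f-f_0}_{P_n}\leq\varepsilon\}$ is
determined by the covariates. By Cauchy--Schwarz,
$\Pi(\mathcal B)^2\leq Z\int_{\mathcal B}R_n^{-\eta}\,\dd\Pi$. Taking
$\alpha=-\eta$ in \eqref{eq:moment}, and using $\eta(1+\eta)/2\leq1$, we get
\[
\E_{f_0}(Z^{-1}\mid X_1,\ldots,X_n)
\leq\Pi(\mathcal B)^{-1}e^{n\varepsilon^2}\leq e^{\Lambda+n\varepsilon^2}.
\]
Since $T/Z\leq1$, a second use of Cauchy--Schwarz gives
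\[
\E_{f_0}(T/Z)\leq\E_{f_0}\sqrt{T/Z}
\leq(\E_{f_0}T)^{1/2}(\E_{f_0}Z^{-1})^{1/2},
\]
and the two preceding bounds finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $m=\lceil(n/\log n)^{1/(2\beta+d)}\rceil$. Then
$m^{-\beta}\leq\varepsilon_n$ and $m^d\log m\lesssim n\varepsilon_n^2$.
For large $n$, Proposition~\ref{prop:mass} with $\nu=P_n$ verifies the
hypothesis of Lemma~\ref{lem:frac} with $\varepsilon=C_0m^{-\beta}$ and
$\Lambda=C_0m^d\log m$. These satisfy
$\Lambda+n\varepsilon^2\leq C_1n\varepsilon_n^2$ for a constant $C_1$.
Take $t=C\varepsilon_n^2$ with $C=(C_1+2)/(1-\eta)$.

(ii) Let $\mathcal G_n$ be the event that every cube $\Qcal_j$ contains a
covariate and that the average of the errors $\xi_i$ in each cube lies in
$[-1,1]$. Given the covariates, a cube containing $N_j$ of them fails this
requirement with probability at most $2e^{-N_j/2}$, also when $N_j=0$.
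The count $N_j$ is binomial with success probability at least $c_X/J_n$,
and $1-e^{-1/2}>1/3$. Hence
\[
\PP_{f_0}(\mathcal G_n^c)\leq2\sum_j\E_{f_0}e^{-N_j/2}
\leq2J_ne^{-c_Xn/(3J_n)}\leq e^{-n\varepsilon_n^2}
\]
for large $n$, because $J_n\asymp(\log n)^d$ while $\varepsilon_n$ decays
polynomially. For large $n$ we also have
$M\lceil\log n\rceil^{-\beta}\leq1$. On $\mathcal G_n$, it follows that
$|\overline Y_j|\leq M+1$ and $|\overline Y_j-f_0(x)|\leq2$ for all
$x\in\Qcal_j$. Thus $\norm{f_0}_\infty\leq\widetilde B_n\leq M+3$.

Put $a=\eta(1-\eta)/2$ and $K=(2M+3)^2$. On $\mathcal G_n$, clipping fixes
$f_0$, so the squared error $y=(C_{\widetilde B_n}\circ f-f_0)^2$ is
pointwise at most $\min\{(f-f_0)^2,K\}$. Consequently,
\[
\frac y{a^{-1}+K}\leq\frac{ay}{1+ay}\leq1-e^{-ay}\leq1-e^{-a(f-f_0)^2}.
\]
Integrating against $P_X$ and using $1-z\leq-\log z$ gives, on
$\mathcal G_n$,
\[
\norm{C_{\widetilde B_n}\circ f-f_0}_{P_X}^2\leq(a^{-1}+K)D_\eta(f,f_0).
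\]
With $C'=(a^{-1}+K)C$, the claim follows from (i) and the bound on
$\PP_{f_0}(\mathcal G_n^c)$.
\end{proof}

\section{Upper and lower risk bounds}\label{app:risk}

\begin{proof}[Proof of Theorem~\ref{thm:risk}, upper bound]
Every clipped draw has squared loss at most
$U=(2M+2+\max_i|\xi_i|)^2$, and
$\E_{f_0}U^2\lesssim1+\sum_i\E\xi_i^4\lesssim n$. Let $p_n\in[0,1]$ be the
posterior probability in Theorem~\ref{thm:main}(ii). Jensen's inequality
gives $\norm{\widetilde f_n-f_0}_{P_X}^2\leq C'\varepsilon_n^2+Up_n$.
By Cauchy--Schwarz and $p_n^2\leq p_n$,
\[
\E_{f_0}(Up_n)\lesssim\sqrt n\,e^{-n\varepsilon_n^2/2}=o(\varepsilon_n^2),
\]
since $n\varepsilon_n^2\geq n^{d/(2\beta+d)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:risk}, lower bound]
Let $m=\lceil n^{1/(2\beta+d)}\rceil$ and split $\Xcal$ into $m^d$
disjoint equal cubes $\mathcal A_j$. With distances in maximum norm, define
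\[
\psi_j(x)=\frac M2\operatorname{dist}(x,\R^d\setminus\mathcal A_j)^\beta,
\qquad f^\gamma=\sum_j\gamma_j\psi_j,\qquad\gamma\in\{-1,1\}^{m^d}.
\]
Each $\psi_j$ is bounded by $M/2$ and is $\beta$-H\"older with constant
$M/2$. At most one of them is nonzero at any point, so
$f^\gamma\in\Hcal_d^\beta(M)$. Scaling and the density bounds give
$\norm{\psi_j}_{P_X}^2\asymp m^{-2\beta-d}\leq1/n$.

Suppose that $\gamma$ and $\gamma'$ differ only in coordinate $j$, and let
$p,p'$ be the densities of the two data laws with respect to a common
measure. By \eqref{eq:moment} with $\alpha=1/2$ and Jensen's inequality,
\[
\int\sqrt{pp'}=\E e^{-n\norm{\psi_j}_{P_n}^2/2}
\geq e^{-n\norm{\psi_j}_{P_X}^2/2}\gtrsim1.
\]
Cauchy--Schwarz then gives
$\int\min\{p,p'\}\geq\frac12(\int\sqrt{pp'})^2\gtrsim1$. For an estimator
$f_n$, let
$r_j(\gamma)=\E_{f^\gamma}\int_{\mathcal A_j}(f_n-f^\gamma)^2\,\dd P_X$.
Since $(f_n-\psi_j)^2+(f_n+\psi_j)^2\geq2\psi_j^2$,
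\[
r_j(\gamma)+r_j(\gamma')\geq2\norm{\psi_j}_{P_X}^2\int\min\{p,p'\}
\gtrsim m^{-2\beta-d}.
\]
Averaging over $\gamma$ and summing over $j$ shows that the risk at some
$f^\gamma$ is at least a constant multiple of
$m^{-2\beta}\asymp n^{-2\beta/(2\beta+d)}$.
\end{proof}

\end{document}
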